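\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\type}{type}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bX}{\mathbb X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
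\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\FF}{\mathsf F}
\newcommand{\VV}{\mathsf V}

\begin{document}

\title[Homotopy groups and position of singularities]{Homotopy groups of local complements and the position of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Since Zariski's work on cuspidal curves \cite{Za}, the Alexander polynomial of a plane curve is known to measure the failure of its singular points to impose independent conditions on curves of certain degrees. Libgober and Tib\u ar \cite{LT} brought this idea to non-isolated singularities, in two settings:
\smallskip
\par (1) {\it polynomials $f:\bC^{n+1}\to\bC$ having only one atypical value,}
\par (2) {\it holomorphic germs $g:(\bC^{n+1},0)\to(\bC,0)$ with a curve of singularities.}
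\smallskip
\par In each setting they identify the lowest homology group of the smooth fibre with a homotopy group of the complement of the singular fibre in a generic slice \cite[Theorems 4.2 and 4.12]{LT}. In setting (2) they prove divisibility results for this group, and they leave open the problem of describing it exactly by the singularities of the slice. We solve this problem over $\bC$, for every germ, whatever its singular locus, and in all homological degrees.

The slice of a germ lies in a ball, where any finite scheme imposes independent conditions on holomorphic functions. So the classical superabundance has to be replaced. We use instead the way in which the singular points collide when the slice moves to the origin. Let $L_s$ be a generic pencil of parallel $(q+1)$-planes, with $0\in L_0$ and $q<n$, and put $g_s=g_{|L_s}$. For rational $\beta\ge0$ we consider ideals $\cJ^{>\beta}\subset\cJ^\beta$ which extend the ideals of quasiadjunction. If $\cI^\beta$ is the flat limit of $\cJ^{>\beta}(g_s)$ as $s\to0$, then Theorem \ref{t:main} says that
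\[
\FF^{-\lfloor\beta\rfloor}\widetilde H_q(M_g,\bC)_{e^{-2\pi i\beta}}
\ \simeq\ \Soc\,\frac{\cJ^\beta(g_0)+\cI^\beta}{\cI^\beta}.
\]
Here $M_g$ is the Milnor fibre, $\FF$ is the Hodge filtration, the subscript denotes a generalized eigenspace of the monodromy, and $\Soc$ is the socle. For $\beta\ge q$ one gets the whole generalized eigenspace, and the monodromy is recovered with its Jordan blocks.

If $\dim\Sing g=k$ and $q=n-k$, only isolated singularities enter the right hand side. We obtain an exact formula for the order of the first non-trivial homotopy group (Theorem \ref{t:order}), which for cones over plane curves gives back the classical superabundances. For transversal type $A_1$ it implies that the rank of this group is at most the Cohen--Macaulay type of a generic curve section of the singular locus (Corollary \ref{c:type}). The integral torsion is not detected by our method.

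In setting (1) we drop the assumption on the atypical values and determine exactly when the identification of \cite{LT} holds (Theorem \ref{t:global}). This is an elementary complement to the local results, based on an excision argument used by Dimca and N\'emethi \cite{DN}.

Superabundance formulas are known for projective hypersurfaces, hence for cones. They are due to Libgober, Esnault and Loeser--Vaqui\'e for curves \cite{Li1,Es,LV}; for higher dimensions see \cite{Di,Li2} and the recent \cite{JS}. For general germs, the lowest cohomology group is known to embed into the cohomology of the transversal Milnor fibres, by work of Siersma \cite{Si2}, Dimca--Saito \cite{DS} and Maxim--P\u aunescu--Tib\u ar \cite{MPT}; see \cite{KL} for the Hodge theory. When the singular locus is a curve, this embedding gives a bound and does not determine the group. Multiplier ideals are related in \cite{BS} to the spectrum, which is an alternating sum over all degrees. Algebraic formulas for the individual Betti numbers were found by van Straten \cite{vS} for transversal type $A_1$ along a complete intersection curve. To our knowledge the formula above is new even for surfaces in $\bC^3$ with transversal nodes and cusps. Its proof relies on Saito's mixed Hodge modules, and it starts from the restriction theorem found in various forms in \cite{MP,Sa4,SY}.

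In Section \ref{s:ideals} we define the ideals and their limits. Section \ref{s:homotopy} compares homotopy groups of complements with homology groups of fibres, in both settings. Section \ref{s:position} contains the main theorem, its consequences and examples.

\section{Ideals of singularities and their limits}\label{s:ideals}

Let $g\not\equiv0$ be a holomorphic function on a connected manifold $Y$, and let $\tau$ be the coordinate on $\bC$. Consider the $\cD_{Y\times\bC}$-module
\[
\cB_g=\cO_{Y\times\bC}[(g-\tau)^{-1}]/\cO_{Y\times\bC}.
\]
Let $\FF_p\cB_g$ consist of the classes with a pole of order $\le p+1$. We write $\VV$ for the Kashiwara--Malgrange filtration along $\tau=0$, and we put $\theta=\partial_\tau\tau$. This filtration is decreasing, exhaustive and discretely indexed by $\bQ$. Its terms are stable under $\cO_{Y\times\bC}$, $\cD_Y$ and $\theta$, and $\theta-\gamma$ is nilpotent on $\Gr_\VV^\gamma=\VV^\gamma/\VV^{>\gamma}$.

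Throughout the paper $\beta\ge0$ is a rational number, and
\[
p=\lfloor\beta\rfloor,\qquad \alpha=\beta-p\in[0,1),\qquad \lambda=e^{-2\pi i\beta}.
\]

\begin{definition}\label{d:ideals}
We denote by $\cJ^\beta(g)$, respectively $\cJ^{>\beta}(g)$, the ideal of those $a\in\cO_{Y\times\bC}$ for which the class of $a/(g-\tau)^{p+1}$ lies in $\VV^\alpha\cB_g$, respectively in $\VV^{>\alpha}\cB_g$. Substituting $\tau=g$, we obtain ideals $J^\beta(g)$ and $J^{>\beta}(g)$ of $\cO_Y$.
\end{definition}

The ideals $\cJ^\beta(g)$ and $\cJ^{>\beta}(g)$ contain $(g-\tau)^{p+1}$. They are trivial except at points $(y,0)$ with $g(y)=0$ and $dg(y)=0$.

\begin{example}\label{e:ideals}
For $0<\beta<1$, the ideals $J^{>\beta}(g)$ and $J^\beta(g)$ are the multiplier ideals of $g^\beta$ and $g^{\beta-\varepsilon}$, by \cite{BS}. In general $J^\bullet(g)$ is Saito's microlocal filtration \cite[1.3]{Sa4}, also studied in \cite{SY}.

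At an isolated singularity, $J^{>\beta}(g)$ is the unit ideal if and only if $\beta$ is less than the smallest spectral number, and it is the maximal ideal when $\beta$ equals that number. The filtration induced on the Milnor algebra has the spectral multiplicities as graded dimensions. If $g$ is weighted homogeneous of degree $1$ with weights $w_i$, the image of $J^\beta(g)$ in the Milnor algebra is spanned by the monomials $x^m$ with $\sum(m_i+1)w_i\ge\beta$. See \cite{SS,Sa4}.
\end{example}

From now on $g:(\bC^{n+1},0)\to(\bC,0)$ is a non-zero germ, possibly non-reduced, and $V=g^{-1}(0)$. Fix $0\le q\le n-1$. Take a linear subspace $X$ of dimension $q+2$, with coordinates $(x,s)=(x_1,\dots,x_{q+1},s)$. The level sets of $s$ form a \emph{pencil} of $(q+1)$-planes $L_s$, and we put $g_s=g_{|L_s}$. We always assume:
\begin{itemize}
\item[(T)] near the origin, $L_0$ is transversal in $X$ to all strata, other than $\{0\}$, of a Whitney stratification of $V\cap X$ for which the vanishing cycle complex of $g_{|X}$ is constructible.
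\end{itemize}
This holds if the pencil is \emph{generic}, that is, if $L_0\subset X$ are members of a general flag. It also holds whenever $g_0$ has an isolated singularity.

\begin{definition}\label{d:limit}
The \emph{limit ideal} $\cI^\beta\subset\bC\{x,\tau\}$ consists of the germs $a(x,0,\tau)$, where $a\in\bC\{x,s,\tau\}$ has the following property: in some neighbourhood of the origin, the restriction of $a$ to $L_s\times\bC$ is a section of $\cJ^{>\beta}(g_s)$ for every $s\ne0$.
\end{definition}

Thus $\cI^\beta$ depends only on the schemes attached to the singularities of the slices which avoid the origin, and on their position.

We use the following facts about analytic mixed Hodge modules; see \cite[\S3.1, \S3.2, \S5.1]{Sa1} and \cite[\S2]{Sa3}.
\begin{itemize}
\item[(H1)] Morphisms are strict for the Hodge filtration $\FF$. On $Y\times\bC$ they are also strict for $\VV$, and $\tau\,\FF_p\VV^\gamma=\FF_p\VV^{\gamma+1}$ for $\gamma>0$.
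\item[(H2)] For $0\le\gamma\le1$, the filtered $\cD_Y$-module $\Gr_\VV^\gamma$ is, up to a fixed shift of $\FF$, a monodromy eigencomponent of the nearby or vanishing cycle mixed Hodge module. In particular $\FF_p\Gr^\gamma_\VV$ is an exact functor.
\item[(H3)] The local cohomology modules of a mixed Hodge module along a hyperplane or a point are mixed Hodge modules, compatibly with connecting and edge maps.
\item[(H4)] If $\cN$ is supported on $\{s=0\}$ and $\cN_0$ is the kernel of $s$, with the induced filtration, then $\FF_p\cN=\bigoplus_j\partial_s^j\FF_{p-j}\cN_0$. Hence $\cN\mapsto\FF_p\cN_0$ is exact on such modules. The same holds for several coordinates.
\end{itemize}

For the rest of this section we write $g$ for $g_{|X}$. Put $\cB=\cB_g$ and $\cB_0=\cB_{g_0}=\cB/s\cB$. The sequence
\begin{equation}\label{eq:seq}
0\to\cB\to\cB'\to\cB''\to0,\qquad \cB'=\cB[s^{-1}],
\end{equation}
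with $\FF_p\cB'=\sum_{j\ge0}s^{-1-j}\FF_{p-j}\cB$, underlies an exact sequence of mixed Hodge modules, up to a common shift of $\FF$. Indeed, it is the direct image of $0\to\cO_X\to\cO_X[s^{-1}]\to\cO_X[s^{-1}]/\cO_X\to0$ under the graph embedding. We identify $\cB_0$ with $s^{-1}\cB/\cB$, the kernel of $s$ on $\cB''$. Then $\cB''=\bigoplus_j\partial_s^j\cB_0$, and the filtrations $\FF$ and $\VV$ of $\cB''$ induce those of $\cB_0$. Since $\cB\cap\FF_p\cB'=\FF_p\cB$, we have:
\begin{equation}\label{eq:lift}
\text{if $v\in\FF_p\cB'$ maps to $u_0\in\cB_0$, then $sv\in\FF_p\cB$ and $(sv)_{|s=0}=u_0$.}
\end{equation}

The next lemma is a form of the restriction theorem mentioned in the Introduction. It concerns stalks at the origin and does not use transversality.

\begin{lemma}\label{l:lift}
For $\gamma>0$ the map $\FF_p\VV^\gamma\cB'\to\FF_p\VV^\gamma\cB''$ is onto. Every element of $\FF_p\VV^\gamma\cB_0$ is the restriction of an element of $\FF_p\VV^\gamma\cB$.
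\end{lemma}

\begin{proof}
By (H1) and (H2), the map $\FF_p\Gr_\VV^{\delta}\cB'\to\FF_p\Gr_\VV^{\delta}\cB''$ is onto for all $\delta>0$. There are finitely many jumps in $[\gamma,\gamma+1)$. So the finitely generated $\cO$-module $\FF_p\VV^\gamma\cB''$ is the sum of the image of our map and of $\FF_p\VV^{\gamma+1}\cB''=\tau\FF_p\VV^\gamma\cB''$. Nakayama's lemma gives the first claim. The second follows from \eqref{eq:lift} and from $\cB\cap\VV^\gamma\cB'=\VV^\gamma\cB$.
\end{proof}

\begin{proposition}\label{p:sat}
A germ $a\in\bC\{x,s,\tau\}$ has the property in Definition \ref{d:limit} if and only if $s^Na\in\cJ^{>\beta}(g)$ for some $N$. In particular $\cI^\beta$ is the flat limit of the ideals $\cJ^{>\beta}(g_s)$.
\end{proposition}

\begin{proof}
Near the origin, the hyperplanes $L_c$ with $c\ne0$ are transversal to all strata. By \cite[Theorem 1.1]{DMST}, restriction to a transversal section maps $\VV^\gamma\cB_g$ onto $\VV^\gamma\cB_{g_c}$. Together with Lemma \ref{l:lift}, applied at the points of $L_c$, this shows that $\cJ^{>\beta}(g)$ restricts to $\cJ^{>\beta}(g_c)$. This proves the ``if'' part.

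Conversely, let $\bar a$ be the class of $a$ in $\mathcal Q=\cO_{X\times\bC}/\cJ^{>\beta}(g)$, and put $\mathcal Q'=\mathcal Q/\cO\bar a$. The quotient of $\mathcal Q'$ by its $s$-power torsion is flat over the $s$-line at the origin, hence in a neighbourhood. So $\mathcal Q'$ has no $(s-c)$-torsion there for $c\ne0$. At a point where $s=c\neq 0$, the hypothesis gives $\bar a=(s-c)b$ with $b\in\mathcal Q$. It follows that $b\in\cO\bar a$, and then $\bar a=0$ at this point by Nakayama's lemma. Thus $\bar a$ is supported on $\{s=0\}$, and a power of $s$ kills it.
\end{proof}

\section{Higher homotopy groups}\label{s:homotopy}

Put $\Lambda=\bZ[t,t^{-1}]$. If $U$ is the complement of the zero set of a function, $\widetilde U$ denotes the pull-back of the universal cover of $\bC^*$ by that function. When $q=1$, the notation $\pi_q(U)$ in our statements stands for the Alexander module $H_1(\widetilde U,\bZ)$.

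Let $B$ be a Milnor ball for $g$, and put $U_s=(B\cap L_s)\setminus V$ for small $s\ne0$. The following is \cite[Theorem 4.12]{LT}, in the generality that its proof allows.

\begin{proposition}\label{p:homotopy}
For a generic pencil there are isomorphisms of $\Lambda$-modules
\[
\widetilde H_q(\widetilde U_s,\bZ)\simeq\widetilde H_q(M_{g_{|X}},\bZ)\simeq\widetilde H_q(M_g,\bZ).
\]
If $q\ge1$ and $M_g$ is $(q-1)$-connected, this module is $\pi_q(U_s)$. The connectivity holds when $\dim\Sing g\le n-q$.
\end{proposition}

\begin{proof}
By the local Zariski--Lefschetz theorem \cite{HL}, both inclusions $U_s\subset(B\cap X)\setminus V\subset B\setminus V$ are $(q+1)$-connected. The covers of the last two spaces are homotopy equivalent to the Milnor fibres, with the deck transformation acting as the monodromy. The remaining assertions follow from the theorems of Hurewicz and of Kato--Matsumoto \cite{KM}.
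\end{proof}

Now let $f:\bC^{n+1}\to\bC$ be a non-constant polynomial, and put $U=\bC^{n+1}\setminus f^{-1}(0)$. Let $b_1,\dots,b_r$ be the non-zero atypical values. Choose small discs $D_0,D_1,\dots,D_r$ around $0,b_1,\dots,b_r$. For $i\ge1$ choose simple paths $\gamma_i$, running outside the discs from a point $c\in\partial D_0$ to $D_i$ and meeting only at $c$. Put $F=f^{-1}(c)$ and $T_i=f^{-1}(\gamma_i\cup D_i)$, and let $h$ be the monodromy along $\partial D_0$. By excision,
\[
E_j:=\bigoplus_{i=1}^rH_{j+1}(T_i,F;\bZ)
\]
is a direct summand of $H_{j+1}(\bC^{n+1},F;\bZ)=\widetilde H_j(F,\bZ)$. It is generated by the cycles which vanish at the non-zero atypical values.

Let $f^\bX:\bX\to\bC$ be a proper algebraic extension of $f$, and let $\cS$ be a Whitney stratification of $\bX$ having $\bC^{n+1}$ as a stratum. We write $\Sing_\cS f^\bX$ for the stratified critical locus.

\begin{theorem}\label{t:global}
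Suppose that $F$ is $(q-1)$-connected, with $q\ge1$.
\begin{enumerate}
\item[(a)] $\pi_q(U)\simeq H_q(F,\bZ)/\sum_{m\in\bZ}h^mE_q$ as $\Lambda$-modules. Hence the natural map $H_q(F,\bZ)\to\pi_q(U)$ is an isomorphism if and only if $E_q=0$.
\item[(b)] Let $\dim\Sing_\cS f^\bX\le k=n-q$, and let $K$ be a field. Suppose that each $k$-dimensional component of $\Sing_\cS f^\bX$ lying over a non-zero value contains a point of $\bC^{n+1}$ whose Milnor fibre has zero $q$-th homology over $K$. Then $E_q\otimes K=0$. If there is no such component, then $E_q=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We argue as in \cite[\S2]{DN}. The space $U$ retracts onto $f^{-1}(\partial D_0)\cup\bigcup_iT_i$. So, up to homotopy, $\widetilde U$ is $F\times\mathbb R$ with a copy of $\bigcup_iT_i$ attached along each $F\times\{m\}$, $m\in\bZ$. Excision gives the exact sequence of $\Lambda$-modules
\[
\Lambda\otimes E_j\to\widetilde H_j(F)\to\widetilde H_j(\widetilde U)\to\Lambda\otimes E_{j-1},
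\]
whose first map sends $t^m\otimes e$ to $h^me$. For $j<q$ we have $E_j\subset\widetilde H_j(F)=0$. Hence $\widetilde H_j(\widetilde U)=0$ for $j<q$, and $H_q(\widetilde U)$ is the stated quotient. Since $F$ is connected, $\pi_1(F)\to\pi_1(\widetilde U)$ is onto \cite[\S2]{DN}. So the Hurewicz theorem applies when $q\ge2$.

(b) Let $\iota:\bC^{n+1}\to\bX$ be the inclusion. Let $\cP$ be the perverse sheaf of vanishing cycles of $R\iota_*K[n+1]$ for the function $f^\bX-b_i$ (compare \cite{MM}). It is supported in $\Sing_\cS f^\bX$, so it has no cohomology sheaves in degrees below $-k$. By properness,
\[
H^{q+1}(T_i,F;K)=\mathbb H^{-k}(\cP)=\Gamma(\cH^{-k}\cP).
\]
By the cosupport condition, no non-zero local section of $\cH^{-k}\cP$ has support of dimension $<k$. So the support of a global section is a union of $k$-dimensional components of $\Sing_\cS f^\bX$ over $b_i$. Each of these contains a point at which the stalk is zero, so the section vanishes. This gives $E_q\otimes K=0$. The last claim follows by varying $K$, since $E_q$ is finitely generated.
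\end{proof}

When $0$ is the only atypical value, $r=0$ and we recover \cite[Theorem 4.2]{LT}. For $K=\bC$ and $k\ge1$, the local condition in (b) is decided by Theorem \ref{t:order} below.

\section{Monodromy and position of singularities}\label{s:position}

\subsection{The general case}

We return to germs. The group $\widetilde H_q(M_g,\bC)$ carries the mixed Hodge structure dual to the canonical one on cohomology. One has $\FF^{-q}\widetilde H_q=\widetilde H_q$, because $\Gr_\FF^jH^q(M_g,\bC)=0$ for $j>q$, cf.\ \cite{Na}. For an isolated singularity in $q+1$ variables, $\dim\Gr_\FF^{-p}(\widetilde H_q)_\lambda$ is the multiplicity of $\beta$ in the spectrum.

The \emph{socle} of a module over a local ring is the submodule killed by the maximal ideal. The following standard lemma fixes our conventions.

\begin{lemma}\label{l:dual}
Let $g$ be a germ in $d$ variables and let $\cM=\Gr_\VV^\alpha\cB_g$. Then
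\[
\Soc\cH^j_{\{0\}}(\cM)\simeq\widetilde H_{d-1-j}(M_g,\bC)_\lambda .
\]
Under this isomorphism $\FF_p$ corresponds to $\FF^{-p}$, and $\exp(-2\pi i\theta)$ to the monodromy.
\end{lemma}

\begin{proof}
The module $\cM$ is the $\lambda$-component of the vanishing cycle Hodge module $\cP$ of $\bQ[d]$. If $i$ is the inclusion of the origin, then $H^{-j}i^*\cP=\widetilde H^{d-1-j}(M_g)$. Put $e=d-1$ for the non-unipotent part of $\cP$, and $e=d$ for the unipotent part. The dual of each part is its twist by $(e)$, see \cite{Sa2}. So on each part $H^ji^!\cP=\widetilde H_{d-1-j}(M_g)(-e)$. The $\lambda$-component of $H^ji^!\cP$ is the socle in the statement. In Saito's indexing for right modules our $\FF_p\cM$ has index $p-e$. It therefore induces $\FF^{e-p}$ on $H^ji^!\cP$, which is $\FF^{-p}$ on homology.
\end{proof}

We now consider the $\bC\{x,\tau\}$-modules
\[
Q^\beta=\bigl(\cJ^\beta(g_0)+\cI^\beta\bigr)/\cI^\beta .
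\]

\begin{theorem}\label{t:main}
Let $g:(\bC^{n+1},0)\to(\bC,0)$ be any non-zero germ and let $0\le q\le n-1$. Let $L_s$ be a generic pencil of $(q+1)$-planes; if $q=n-1$, condition {\rm(T)} suffices.
\begin{enumerate}
\item[(a)] For every rational $\beta\ge0$ there is an isomorphism
\[
\Soc Q^\beta\simeq\FF^{-p}\widetilde H_q(M_g,\bC)_\lambda .
\]
For $\beta\ge q$ the right hand side is the whole of $\widetilde H_q(M_g,\bC)_\lambda$.
\item[(b)] On representatives $a\in\cJ^\beta(g_0)$, the inclusion $\FF^{-p}\subset\FF^{-p-1}$ is given by $a\mapsto(g_0-\tau)a$. The monodromy is $\exp(-2\pi i\theta)$, where $\theta:\FF^{-p}\to\FF^{-p-1}$ is given by
\[
a\mapsto(g_0-\tau)\,\frac{\partial(\tau a)}{\partial\tau}+(p+1)\tau a .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\widetilde H_q(M_{g_{|X}})\to\widetilde H_q(M_g)$ is a morphism of mixed Hodge structures commuting with the monodromy. By Proposition \ref{p:homotopy} we may therefore assume that $X=\bC^{n+1}$, of dimension $q+2$. We use the sequence \eqref{eq:seq}, and all elements are germs at the origin. Let $\cM,\cM',\cM'',\cM_0$ be the modules $\Gr_\VV^\alpha$ of $\cB,\cB',\cB'',\cB_0$.

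\smallskip
\emph{Step 1: a projector.} Let $\cE$ be one of $\cB,\cB',\cB''$. Every element of $\cE/\VV^{>\alpha}\cE$ is killed by a non-zero polynomial in $\theta$. So this quotient is the direct sum of the generalized eigenspaces of $\theta$, and the one with eigenvalue $\alpha$ is $\Gr_\VV^\alpha\cE$. Projecting onto it, we get a surjection
\[
\pi:\cE\to\Gr_\VV^\alpha\cE
\]
which extends the quotient map on $\VV^\alpha\cE$. It commutes with the maps in \eqref{eq:seq}, and it is $\cD_X$-linear because $\theta$ commutes with $\cD_X$. Since $s$ acts surjectively on $\cB'$, it acts surjectively on $\cM'$. Hence $\cH^1_{L_0}(\cM')$, the cokernel of $\cM'\to\cM'[s^{-1}]$, is zero.

\smallskip
\emph{Step 2: an exact sequence.} The sequence $0\to\cM\to\cM'\to\cM''\to0$ is exact, and $\cM''$ is supported on $L_0$. Local cohomology and Step 1 give the exact sequence
\begin{equation}\label{eq:loc}
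\cH^0_{L_0}(\cM')\to\cM''\stackrel{\rho}{\to}\cH^1_{L_0}(\cM)\to0 .
\end{equation}
By (H2) and (H3) it is an eigencomponent of an exact sequence of mixed Hodge modules supported on $L_0$. The kernel of $s$ on the middle term is $\cM_0$. Let $\mathcal T$ and $\cC$ be the kernels of $s$ on the first and third terms. By (H4), the sequence
\begin{equation}\label{eq:filt}
\FF_p\mathcal T\to\FF_p\cM_0\stackrel{\rho}{\to}\FF_p\cC\to0
\end{equation}
is exact. In particular $\rho\pi:\FF_p\VV^\alpha\cB_0\to\FF_p\cC$ is onto.

\smallskip
\emph{Step 3: the kernel.} Let $u_0\in\FF_p\VV^\alpha\cB_0$. We claim that $\rho\pi(u_0)=0$ if and only if
\begin{equation}\label{eq:ext}
u_0=u_{|s=0}\quad\text{for some $u\in\FF_p\cB$ with $s^Nu\in\VV^{>\alpha}\cB$ for some $N\ge0$.}
\end{equation}

Suppose that \eqref{eq:ext} holds. The element $u/s\in\cB'$ maps to $u_0$. It need not lie in $\VV^\alpha\cB'$, but $\pi(u/s)\in\cM'$ is defined and maps to $\pi(u_0)$. Moreover $s^{N+1}\pi(u/s)=\pi(s^Nu)=0$. Thus $\pi(u/s)\in\cH^0_{L_0}(\cM')$, and $\rho\pi(u_0)=0$ by \eqref{eq:loc}.

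Conversely, suppose that $\rho\pi(u_0)=0$. By \eqref{eq:filt}, $\pi(u_0)$ is the image of some $\xi\in\FF_p\cM'$ with $s\xi=0$. Lift $\xi$ to $v\in\FF_p\VV^\alpha\cB'$. The image of $v$ in $\cB''$ differs from $u_0$ by an element of $\FF_p\VV^{>\alpha}\cB''$. By Lemma \ref{l:lift} we can change $v$ by an element of $\FF_p\VV^{>\alpha}\cB'$ so that its image is exactly $u_0$. By \eqref{eq:lift}, $u=sv$ lies in $\FF_p\cB$ and restricts to $u_0$. Since $s\xi=0$, we have $u\in\cB\cap\VV^{>\alpha}\cB'=\VV^{>\alpha}\cB$. This proves the claim.

The map $a\mapsto[a/(g-\tau)^{p+1}]$ identifies $\cO_{X\times\bC}/(g-\tau)^{p+1}$ with $\FF_p\cB$, compatibly with restriction to $s=0$. By Proposition \ref{p:sat}, condition \eqref{eq:ext} says that the numerator of $u_0$ lies in $\cI^\beta$. So $\rho\pi$ induces an isomorphism of $\bC\{x\}$-modules
\begin{equation}\label{eq:Q}
Q^\beta=\cJ^\beta(g_0)/(\cJ^\beta(g_0)\cap\cI^\beta)\ \simeq\ \FF_p\cC .
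\end{equation}
The function $\tau$ kills $Q^\beta$, because $\tau\VV^\alpha\subset\VV^{>\alpha}$. So $Q^\beta$ has the same socle over $\bC\{x\}$ as over $\bC\{x,\tau\}$.

\smallskip
\emph{Step 4: the socle.} The support of the $\cD_X$-submodule $\cH^0_{L_0}(\cM)$ of $\cM$ is a union of connected strata contained in $L_0$. By (T) it is contained in $\{0\}$. Hence $\cH^i_{\{0\}}\cH^0_{L_0}(\cM)=0$ for $i>0$. The spectral sequence $\cH^i_{\{0\}}\cH^j_{L_0}\Rightarrow\cH^{i+j}_{\{0\}}$ then gives an isomorphism
\[
\cH^1_{\{0\}}(\cM)\simeq\cH^0_{\{0\}}\cH^1_{L_0}(\cM)\subset\cH^1_{L_0}(\cM).
\]
It is strict for $\FF$ by (H1) and (H3). Taking the elements killed by $x_1,\dots,x_{q+1},s$, we get
\[
\FF_p\Soc\cH^1_{\{0\}}(\cM)\simeq\Soc\FF_p\cC .
\]
Part (a) follows from \eqref{eq:Q} and from Lemma \ref{l:dual} with $d=q+2$ and $j=1$.

All the maps used are independent of $p$ and commute with $\theta$. The two formulas in (b) express the inclusion $\FF_p\cB_0\subset\FF_{p+1}\cB_0$ and the operator $\theta:\FF_p\cB_0\to\FF_{p+1}\cB_0$ in terms of numerators.
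\end{proof}

\begin{remark}
In particular, $\widetilde H_q(M_g,\bC)_\lambda$ can be non-zero only if the origin is an isolated or embedded point of the limit scheme defined by $\cI^{\alpha+q}$. In the top degree no slice is needed: Lemma \ref{l:dual} with $j=0$ identifies $\FF^{-p}\widetilde H_n(M_g,\bC)_\lambda$ with the socle of $\cJ^\beta(g)/\cJ^{>\beta}(g)$.
\end{remark}

\subsection{The first non-trivial homotopy group}

Assume now that $\dim\Sing g\le k$, where $1\le k\le n-1$. Take $q=n-k$ and a generic pencil. Then $g_0$ has at most an isolated singularity, and for $s\neq0$ the ideal $\cJ^{>\beta}(g_s)$ defines a finite scheme $Z_s^\beta$. (For $k=1$, the statements below about $M_g$ hold for any pencil such that $g_0$ has an isolated singularity.) We define the \emph{local superabundance}
\[
\sigma(\beta):=\dim Q^\beta=\deg Z_s^\beta-\dim\bC\{x,\tau\}/\bigl(\cJ^\beta(g_0)+\cI^\beta\bigr).
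\]
The second equality holds by flatness. So $\sigma(\beta)$ is the number of conditions imposed by the singularities of the slice, minus the number of independent conditions which they impose in the limit on the finite dimensional space $\bC\{x,\tau\}/\cJ^\beta(g_0)$.

\begin{theorem}\label{t:order}
The $\lambda$-primary part of the $\bC[t,t^{-1}]$-module $\pi_{q}(U_s)\otimes\bC$ is $\Soc Q^{\alpha+q}$. The order of this module, which is also the characteristic polynomial of the monodromy on $H_{q}(M_g,\bC)$, is
\[
\Delta(t)=\prod_{0\le\beta<q+1}\bigl(t-e^{-2\pi i\beta}\bigr)^{\nu(\beta)},\qquad
\nu(\beta)=\sum_{j=0}^{p}(-1)^j\binom{q+2}{j}\sigma(\beta-j).
\]
Moreover $\nu(\beta)=\dim\Gr_\FF^{-p}H_q(M_g,\bC)_\lambda$.
\end{theorem}

\begin{proof}
The first assertion combines Proposition \ref{p:homotopy} and Theorem \ref{t:main}. Since $g_0$ has at most an isolated singularity, $\cM_0$ and its quotient $\cC$ are supported at the origin. By (H4),
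\[
\FF_p\cC=\bigoplus_{m\in\mathbb N^{q+1}}\partial_x^m\,\Soc\FF_{p-|m|}\cC .
\]
By \eqref{eq:Q} and Theorem \ref{t:main}(a), this gives the identity of power series
\[
\sum_p\sigma(\alpha+p)z^p=(1-z)^{-q-2}\sum_p\dim\Gr_\FF^{-p}H_q(M_g,\bC)_\lambda\,z^p .
\]
Multiplying by $(1-z)^{q+2}$ proves the last assertion, and the formula for $\Delta$ follows.
\end{proof}

In many cases the variable $\tau$ can be eliminated. Let $\beta_0$ be the smallest spectral number of the singular points of $V\cap L_s$, for $s\neq0$. Let $I^\beta\subset\bC\{x\}$ be the flat limit of the ideals $J^{>\beta}(g_s)$.

\begin{corollary}\label{c:simple}
If $\beta<\beta_0+1$, then
\begin{equation}\label{eq:simple}
\nu(\beta)=\dim\bigl(J^\beta(g_0)+I^\beta\bigr)/I^\beta\ \le\ \dim\Soc\bigl(\bC\{x\}/I^\beta\bigr).
\end{equation}
If all singular points of $V\cap L_s$ are simple, then \eqref{eq:simple} gives all the non-zero exponents of $\Delta$.
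\end{corollary}

\begin{proof}
By Example \ref{e:ideals}, $Z_s^{\beta-j}$ is empty for $1\le j\le p$. Hence $\sigma(\beta-j)=\nu(\beta-j)=0$ for these $j$, and $\sigma(\beta)=\nu(\beta)=\dim\Soc Q^\beta$. So $Q^\beta$ is killed by the maximal ideal. Next, $g_s-\tau\in\cJ^{>\beta}(g_s)$. This is clear for $p=0$, and for $p\ge1$ it is equivalent to $1\in\cJ^{>\beta-1}(g_s)$. Substituting $\tau=g_0$ therefore identifies $\bC\{x,\tau\}/\cI^\beta$ with $\bC\{x\}/I^\beta$, which proves \eqref{eq:simple}.

For the last claim we recall a known constraint (cf.\ \cite{Si2,DS,KL}). Let $\cP$ be the vanishing cycle Hodge module of $g_{|X}$. Outside the origin it is a variation of mixed Hodge structures on a curve, whose fibres are the transversal vanishing cohomology groups. The specialization $H^{-1}i^*\cP\to\psi_s\cP$ is injective by perversity. It is a morphism of mixed Hodge structures compatible with the monodromy of $g$. Passing to the limit does not change the dimensions of the $\Gr_\FF^j$ on the eigenspaces. So $\nu(\beta)\ne0$ only if $\beta$ is a spectral number of a singular point of $V\cap L_s$. The spectral numbers of simple singularities in $q+1$ variables lie in the open interval $(q/2,q/2+1)$, so they are all less than $\beta_0+1$.
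\end{proof}

For a reduced curve germ $C\subset X$ with no branch in $L_0$, let $I_C\subset\bC\{x\}$ be the ideal of the scheme $C\cap L_0$. The Cohen--Macaulay type of $C$ is $\type C=\dim\Soc(\bC\{x\}/I_C)$.

\begin{corollary}\label{c:type}
\begin{enumerate}
\item[(a)] Suppose that $V\cap L_s$ has only $A_1$ singularities, and let $C$ be the reduced curve which they describe. Then
\[
\rk\pi_{n-k}(U_s)=b_{n-k}(M_g)=\dim\frac{J^{(q+1)/2}(g_0)+I_C}{I_C}\le\type C .
\]
In particular this rank is at most $1$ if $C$ is Gorenstein.
\item[(b)] Let $g$ be a reduced germ in three variables, with $r$ irreducible factors and with transversal types $A_1$ and $A_2$. Let $C$ be its reduced cuspidal curve. Then
\[
\Delta(t)=(t-1)^{r-1}(t^2-t+1)^\sigma,\qquad
\sigma=\dim\frac{J^{5/6}(g_0)+I_C}{I_C}\le\type C .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) the only transversal spectral number is $\beta=(q+1)/2$. By Example \ref{e:ideals}, $J^{>\beta}(g_s)$ is the ideal of the reduced set $C\cap L_s$. So $I^\beta=I_C$, and Corollary \ref{c:simple} applies.

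In (b) the possible transversal spectral numbers are $5/6$, $1$ and $7/6$. As in (a) we get $\nu(5/6)=\sigma$, and $\nu(7/6)=\nu(5/6)$ because $\Delta$ is real. The monodromy is semisimple, since $H^1(M_g)$ embeds into the transversal cohomology. The Wang sequence then gives $\nu(1)=b_1(B\setminus V)-1=r-1$.
\end{proof}

Part (b) is the local counterpart of \cite[Corollary 4.10]{LT}. When $k=1$ and $C$ is a complete intersection, the bound in (a) is due to Siersma \cite{Si1}; compare also \cite{vS}. The bound is attained for every value of the type: for $d\ge2$ general planes through the origin of $\bC^3$, both sides equal $d-1$.

\begin{example}
Let $g$ be a reduced homogeneous polynomial of degree $d$ in three variables. Let $\beta<1$, with $\beta d$ an integer $\ge2$. Then $J^\beta(g_0)=(x_1,x_2)^{\beta d-2}$. The ring $\bC\{x\}/I^\beta$ is the quotient by $s$ of the homogeneous coordinate ring of the scheme of quasiadjunction $Z\subset\mathbb P^2$. Its part of degree $\le\beta d-3$ has dimension equal to the value of the Hilbert function of $Z$ at $\beta d-3$. Hence
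\[
\sigma(\beta)=\dim H^1\bigl(\mathbb P^2,\cI_Z(\beta d-3)\bigr),
\]
where $\cI_Z$ is the ideal sheaf of $Z$. This is the superabundance of \cite{Za,Li1,Es,LV}.
\end{example}

\begin{example}
For general $a,b\in\bC$ consider the germs
\begin{align*}
g'&=x(x^2+ay^3-s^6)+w^2,\\
g''&=(x-s^3)\bigl(x^2-s^2y^2+ay(y^2-sx)\bigr)+bs(y^2-sx)^2+w^2 .
\end{align*}
Both restrict on $s=0$ to the $E_7$ singularity $g_0=x^3+axy^3+w^2$. In both cases $V\cap L_s$ has three nodes. For $g''$ this follows from Bertini's theorem, and the nodes are $(0,0,0)$ and $(s^3,\pm s^2,0)$. Modulo the Jacobian ideal, $J^{3/2}(g_0)=(x^2,xy,y^2,w)$. For $g'$ we have $I_C=(x,y^3,w)$, and for $g''$ we have $I_C=(x^2,xy,y^2,w)$. Thus $b_2(M_{g'})=1$ and $b_2(M_{g''})=0$, although the section $g_0$ and the singularities of the slices are the same.
\end{example}

One might hope to extend \eqref{eq:simple} to all $\beta$ by adding the Jacobian ideal of $g_s$ to $J^{>\beta}(g_s)$ before taking the limit. By Example \ref{e:ideals}, this gives the right answer when $g$ does not depend on $s$. Our last example shows that it fails already for $\beta=\beta_0+1$. This is why we keep the variable $\tau$ in Theorem \ref{t:main}.

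\begin{example}
Let $u=w^2-s^2$ and $g=x^3+y^3+u^3+swxyu$, so that $g_0=x^3+y^3+w^6$. Put $A=3u^2+swxy$. From the identity $3g=x\partial_xg+y\partial_yg+uA$ one sees that $V\cap L_s$ is singular exactly at the two points $x=y=u=0$. At each of them $g_s$ is a non-degenerate cubic form in the coordinates $x,y,u$, plus terms of higher order. So the smallest transversal spectral number is $\beta_0=1$, and the largest is $2$.

We have $I^1=(x,y,w^2)$ and $J^1(g_0)=(x,y,w)$, so $\nu(1)=1$ by \eqref{eq:simple}. Thus $H_2(M_g)_1$ is a non-zero quotient of $H_2(M_{g_0})_1$. The latter is a two-dimensional pure Hodge structure of odd weight, with spectral numbers $1$ and $2$, and so it is irreducible. Hence $\nu(2)=1$.

For $\beta=2$ the proposed formula uses the limit $I$ of the Jacobian ideals of $g_s$ at the two points. These ideals contain $(x,y,u)^4$ and $\partial_wg=2wA+sxyu$, hence also $uA$. They therefore contain
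\[
s^{-1}(w\,\partial_wg-2uA)=2sA+wxyu ,
\]
and so $xyw^3\in I$. This monomial generates $J^2(g_0)$ modulo the Jacobian ideal of $g_0$. Thus $J^2(g_0)\subset I$, and the proposed formula would give $\nu(2)=0$.
\end{example}

\begin{thebibliography}{DMST}

\bibitem[BS]{BS} N. Budur, M. Saito, \emph{Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. 14 (2005), 269--282.

\bibitem[Di]{Di} A. Dimca, \emph{Betti numbers of hypersurfaces and defects of linear systems}, Duke Math. J. 60 (1990), 285--298.

\bibitem[DMST]{DMST} A. Dimca, Ph. Maisonobe, M. Saito, T. Torrelli, \emph{Multiplier ideals, $V$-filtrations and transversal sections}, Math. Ann. 336 (2006), 901--924.

\bibitem[DN]{DN} A. Dimca, A. N\'emethi, \emph{Hypersurface complements, Alexander modules and monodromy}, Contemp. Math. 354 (2004), 19--43; arXiv:math/0201291.

\bibitem[DS]{DS} A. Dimca, M. Saito, \emph{Some consequences of perversity of vanishing cycles}, Ann. Inst. Fourier 54 (2004), 1769--1792.

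\bibitem[Es]{Es} H. Esnault, \emph{Fibre de Milnor d'un c\^one sur une courbe plane singuli\`ere}, Invent. Math. 68 (1982), 477--496.

\bibitem[HL]{HL} H. Hamm, L\^e D.T., \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 317--355.

\bibitem[JS]{JS} S.-J. Jung, M. Saito, \emph{Defect of projective hypersurfaces with isolated singularities}, arXiv:2512.23522.

\bibitem[KM]{KM} M. Kato, Y. Matsumoto, \emph{On the connectivity of the Milnor fiber of a holomorphic function at a critical point}, Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 131--136.

\bibitem[KL]{KL} M. Kerr, R. Laza, \emph{Hodge theory of degenerations, (III): a vanishing-cycle calculus for non-isolated singularities}, arXiv:2306.15635.

\bibitem[Li1]{Li1} A. Libgober, \emph{Alexander invariants of plane algebraic curves}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 135--143.

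\bibitem[Li2]{Li2} A. Libgober, \emph{Position of singularities of hypersurfaces and the topology of their complements}, J. Math. Sci. 82 (1996), 3194--3210.

\bibitem[LT]{LT} A. Libgober, M. Tib\u ar, \emph{Homotopy groups of complements and non-isolated singularities}, Int. Math. Res. Not. 2002, no. 17, 871--888. (We follow the numbering of the arXiv version.)

\bibitem[LV]{LV} F. Loeser, M. Vaqui\'e, \emph{Le polyn\^ome d'Alexander d'une courbe plane projective}, Topology 29 (1990), 163--173.

\bibitem[MM]{MM} L. Maxim, J. Messina, \emph{On the topology of fibers of complex polynomial maps}, arXiv:2608.04320.

\bibitem[MPT]{MPT} L. Maxim, L. P\u aunescu, M. Tib\u ar, \emph{The vanishing cohomology of non-isolated hypersurface singularities}, arXiv:2007.07064.

\bibitem[MP]{MP} M. Musta\c t\u a, M. Popa, \emph{Restriction, subadditivity, and semicontinuity theorems for Hodge ideals}, Int. Math. Res. Not. 2018, no. 11, 3587--3605.

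\bibitem[Na]{Na} V. Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. 90 (1987), 11--76.

\bibitem[Sa1]{Sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem[Sa2]{Sa2} M. Saito, \emph{Duality for vanishing cycle functors}, Publ. RIMS 25 (1989), 889--921.

\bibitem[Sa3]{Sa3} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem[Sa4]{Sa4} M. Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[SS]{SS} J. Scherk, J.H.M. Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. 271 (1985), 641--665.

\bibitem[SY]{SY} C. Schnell, R. Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\bibitem[Si1]{Si1} D. Siersma, \emph{Singularities with critical locus a 1-dimensional complete intersection and transversal type $A_1$}, Topology Appl. 27 (1987), 51--73.

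\bibitem[Si2]{Si2} D. Siersma, \emph{Variation mappings on singularities with a 1-dimensional critical locus}, Topology 30 (1991), 445--469.

\bibitem[vS]{vS} D. van Straten, \emph{On the Betti numbers of the Milnor fibre of a certain class of hypersurface singularities}, Lecture Notes in Math. 1273, Springer, 1987, 203--220.

\bibitem[Za]{Za} O. Zariski, \emph{On the irregularity of cyclic multiple planes}, Ann. of Math. 32 (1931), 485--511.

\end{thebibliography}

\end{document}
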